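# Rapid Mixing Without Strong-to-Weak Spontaneous Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that strongly symmetric local dynamics can avoid strong-to-weak spontaneous symmetry breaking (SW-SSB) in its steady states only by mixing slowly. We disprove this conjecture. In every dimension $d\ge3$ we construct a single strongly $\mathbb Z_2$-symmetric channel of constant depth with two properties. On any box of size $L$, it reaches the unique steady state of each charge sector exactly after $O(\log L)$ steps. In the bulk, its fidelity correlators vanish identically beyond a distance that depends only on the size of the order parameter. We then prove three corrected forms of the conjecture. Under rapid mixing, order parameters of size $O(\log L)$ always suffice, and this size is optimal. Bounded size suffices for noisy circuits that contract relative entropy, and for frustration-free Lindbladians that mix faster than ballistically.

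## 1. INTRODUCTION

A conservation law restricts where a system can end up, and locality restricts how quickly it can get there. The two restrictions meet in the steady states of open quantum systems.

Recall that $U$ is a **weak symmetry** of a state $\rho$ if $U\rho U^\dagger=\rho$, and a **strong symmetry** if $U\rho\propto\rho$ [1, 2]. For the Ising symmetry $U=\prod_uX_u$, two strongly symmetric states are worth keeping in mind. In the paramagnet $|{+}{+}\cdots\rangle$, the charge of any region can be read off locally. In the $N$-qubit state
$$\rho_0=\frac{1+U}{2^N},$$
only the total charge is definite, and moving a charge across the system changes nothing. The second state is the prototype of **strong-to-weak spontaneous symmetry breaking** (SW-SSB) [3–5].

Strongly symmetric dynamics typically relaxes to states of the second kind [6, 7]. There are absorbing-state models that relax to a paramagnet instead [8, 9], but they must bring distant charges together, which takes a long time. In a recent review, Wang conjectured that this slowness is unavoidable for all local channel dynamics [1, Sec. 5.2]. If every initial state relaxes rapidly, then some steady state should have SW-SSB.

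Two arguments are offered in support. One uses disorder parameters in one dimension [10]. The other is the stability theorem [4], by which SW-SSB survives a symmetric circuit of depth $D$ at a cost $e^{-\mathrm{poly}(D)}$ in the correlator. As the review notes, this bound is too weak to reach the steady state.

Our main result is that the conjecture is false. The order of $\rho_0$ can be erased completely in logarithmic time, by repeating one fixed channel. We also find three settings in which the expected conclusion does hold (**Table 1**).

**Table 1.** Fast mixing and the steady-state fidelity correlator.

| Dynamics | Mixing property | Conclusion |
|---|---|---|
| An explicit circuit, $d\ge3$ (Theorem 1) | Exact after $O(\log L)$ steps | No SW-SSB for any local operator |
| Any circuit (Theorem 2) | $O(\log L)$ steps | Nonzero correlator for operators of size $O(\log L)$ |
| Noisy circuits (Theorem 3) | Entropy contraction | Long-range order of $Z_iZ_j$ |
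| Frustration-free Lindbladians (Theorem 4) | Time at most $\varepsilon L$ | Long-range order for operators of bounded size |

## 2. THE ORDER PARAMETERS AND THE MAIN THEOREM

### 2.1. Fidelity correlator and local dynamics

Each site of $\mathbb Z^d$ carries one **matter** qubit and at most $m$ **neutral** qubits. The symmetry $U$ is the product of $X$ over the matter qubits. An operator $O$ is **charged** if $UOU=-O$. Distances are measured in the maximum norm.

The **fidelity correlator** [4] is
$$\langle O\rangle_F=F(\rho,O\rho O^\dagger),\qquad F(\rho,\sigma)=\operatorname{tr}\sqrt{\sqrt\rho\,\sigma\sqrt\rho}.$$
SW-SSB requires that $\langle O_iO_j^\dagger\rangle_F$ stay nonzero at large separation for some charged operators of bounded size. **Local SW-SSB** is the weaker requirement that $F(\rho_A,O_i\rho_AO_i^\dagger)$ stay nonzero as the region $A$ grows [9, 11, 12]. Our counterexample has neither. Our positive results are lower bounds on the two-point correlator; whether the weak symmetry is also broken plays no role in them.

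A **symmetric circuit** is a channel
$$T(\rho)=\operatorname{tr}_eW(\rho\otimes|0\rangle\langle0|_e)W^\dagger,$$
where $W$ is a constant-depth circuit of local unitaries commuting with $U\otimes1_e$. It has **range** $v$ if conjugation by $W$ or $W^\dagger$ enlarges supports by at most $v$. The dynamics is $T^t$, with fresh ancillas at each step.

### 2.2. The main theorem

The conjecture is easy to evade if the rule may depend on the system size. For instance, one can copy each charge into a repetition code of slowly growing length. We therefore require a single rule on the infinite lattice that mixes rapidly on every box, in the spirit of the uniform families of Ref. [13]. Write $\partial\Lambda$ for the sites of a box $\Lambda$ that have a neighbor outside it.

**Theorem 1.** *Let $d\ge3$. There is a symmetric circuit $T$ on $\mathbb Z^d$, and for every box $\Lambda$ with sides between $3$ and $L$ a symmetric circuit $T_\Lambda$ that differs from $T$ only at $\partial\Lambda$, with the following properties. The depth, the range and the number of gate types depend only on $d$.*

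*(a) There are states $\rho_\pm$ with $U\rho_\pm=\pm\rho_\pm$ such that, for every initial state $\rho$ and every $t\ge4\log_2L$,*
$$T_\Lambda^t(\rho)=p_+\rho_++p_-\rho_-,\qquad p_\pm=\tfrac12\operatorname{tr}\rho(1\pm U).\tag{1}$$

*(b) Let $O$ be any charged operator supported in a cube of side $r$, and put $R(r)=2^{6(r+1)}$. Suppose that the cube is farther than $R(r)$ from $\partial\Lambda$. Then every steady state $\rho$ satisfies*
$$\langle OO'\rangle_F=0,\qquad F(\rho_A,O\rho_AO^\dagger)=0.\tag{2}$$
*Here $O'$ is any operator supported farther than $R(r)$ from the cube, and $A$ is any region containing the $R(r)$-neighborhood of the cube.*

*(c) On $\mathbb Z^d$ there is a unique steady state $\omega$. On any region of diameter at most $\ell$, with $\ell\ge2$, every initial state agrees exactly with $\omega$ after $C\log\ell$ steps, where $C$ depends only on $d$. Two such regions are uncorrelated in $\omega$ beyond a distance $O(\log\ell)$. The second identity in Eq. (2) holds for $\omega$.*

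In the terminology of Ref. [12], the steady state $\omega$ retains its strong symmetry in infinite volume.

## 3. THE COUNTEREXAMPLE

### 3.1. Hiding a parity check

The state $\rho_0$ itself suggests the mechanism. If a collection of bits is uniformly random apart from its parity, then that parity is invisible to anyone who misses a single bit. A parity check of length $\lambda$ may therefore take a time $\log\lambda$ to settle without slowing the mixing of any region. Smaller regions cannot see the check, and larger regions are allowed that much time.

We build a hierarchy of such checks. Those of level $k$ have length $2^{2^k}$ and settle within $2^{k+2}$ steps. Together they fix the charge of every finite cube in terms of its surroundings, which is a parity version of the rigidity of Ghosh and Peres [15]. Hierarchical states have also been used to study long-range conditional correlations [16].

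### 3.2. Three hierarchies

For $a\in\{1,2,3\}$ and $n\in\mathbb Z$, let $\kappa_a(n)$ be the exponent of $2$ in the nonzero integer $5n+a$. The integers with $\kappa_a(n)>k$ form one residue class modulo $2^{k+1}$.

Write a site as $u=(x,y,z)$ with $x\in\mathbb Z^{d-2}$. Define its **level** and its **successor** by
$$k_a(u)=\max\{\kappa_a(y),\kappa_a(z)\},\qquad 
\phi_a(u)=\begin{cases}(x,y,z+1)&\text{if }\kappa_a(y)\ge\kappa_a(z),\\(x,y+1,z)&\text{otherwise.}\end{cases}$$

For each $k$, tile $\mathbb Z^{d-2}$ by cubes of side $\lambda_k=2^{2^k}$ with corners in $\lambda_k\mathbb Z^{d-2}$. The **$a$-cell** of a site $(x,y,z)$ of level $k$ is $K\times\{(y,z)\}$, where $K$ is the cube of side $\lambda_k$ containing $x$. For each $a$, the cells partition the lattice. In three dimensions they are line segments.

**Lemma 1.**

1. *The level $k_a$ never decreases along $\phi_a$, and the preimage of an $a$-cell is a union of $a$-cells.*
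2. *An orbit segment of $\phi_a$ on which the level is at most $k$ has fewer than $2^{k+2}$ sites.*
3. *For every cube of side $r$, there is an $a$ such that $2^{k_a(u)}\le5r$ throughout the cube.*

*Proof.* (1) The map $\phi_a$ fixes a coordinate at which the maximum defining $k_a$ is attained, so the level cannot drop. The map also fixes $x$ and acts in the same way throughout a cell. Since the tilings are nested, it sends each cell into a single cell.

(2) Each step increases $y$ or $z$ by one. Both coordinates must avoid a residue class modulo $2^{k+1}$, so each takes fewer than $2^{k+1}$ values.

(3) Suppose that $2^{\kappa_a(y)}$ and $2^{\kappa_{a'}(y')}$ both exceed $5r$, where $a\ne a'$ and $y,y'$ occur in the cube. Then the nonzero integer $5(y-y')+a-a'$ is divisible by a power of two larger than $5r$. This is impossible, because its absolute value is less than $5r$. So the $y$-coordinate excludes at most one value of $a$. The same holds for $z$, and one value remains. ∎

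Part 3 is a version of the shifted-grid ("one-third") trick of dyadic harmonic analysis. It will make Eq. (2) uniform in the position of the cube.

### 3.3. The circuit

Put three neutral qubits on each edge, assigned to its lower endpoint. We work in the $X$ basis, writing $X=(-1)^{\text{bit}}$, so that $Z$ flips a bit. Call the matter bits $q_u$ and the edge bits $E^a_e$. All sums of bits are taken modulo two.

For each $a$, define the **Gauss defect**
$$g^a_u=q_u+\sum_{e\ni u}E^a_e,\qquad (-1)^{g_u^a}=X_u\prod_{e\ni u}X^a_e=:G^a_u.$$
One application of $T$ has four stages, in which all coins are fair and independent.

1. *Dephase.* Measure every qubit in the $X$ basis and discard the outcomes.
2. *Push.* Copy every $g_u^a$ to an ancilla. Then add the copied value to $E^a$ on the edge from $u$ to $\phi_a(u)$.
3. *Mask.* For each $a$ and each edge $e$ inside an $a$-cell, toss a coin to decide whether to flip $E^a_e$.
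4. *Scramble.* For each edge $e=uw$, toss a coin to decide whether to flip $q_u,q_w,E_e^1,E_e^2,E_e^3$ together. For each $a$ and each plaquette, toss a coin to decide whether to flip $E^a$ on its four edges.

Matter qubits are only read in the $X$ basis or flipped in pairs, so every gate commutes with $U$. The gates are local and fit into a bounded number of layers.

To define $T_\Lambda$, keep the sites, edges and plaquettes of $\Lambda$, and make two changes at the boundary. Sites of $\partial\Lambda$ do not push. In addition, every edge with both ends in $\partial\Lambda$ is masked, for all $a$.

### 3.4. The mixing time

We now prove Theorem 1(a). After the first dephasing the dynamics is a classical Markov chain. Every edge has two ends, so for each $a$,
$$\sum_{u\in\Lambda}g_u^a=\sum_{u\in\Lambda}q_u=:Q.$$

**Only the defects matter.** The scrambling moves preserve $(g^1,g^2,g^3)$, and they generate all changes that do so. To see this, take a configuration with no defects and use the edge moves to set $E^1=0$. Then $q=0$, because $g^1=0$. Consequently $E^2$ and $E^3$ have even degree at every site. In a box, such edge sets are sums of plaquettes.

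Independent fair coins on the generators of a binary vector space produce a uniform element of that space. Hence, after each step, the configuration is uniform given its defects. It is enough to follow the defects.

**The defect dynamics.** Fix $a$ and drop it from the notation. Let $\phi$ now denote the map that fixes $\partial\Lambda$ and equals $\phi_a$ elsewhere in $\Lambda$. Let $\phi_*$ be the linear map with $\phi_*\delta_u=\delta_{\phi(u)}$.

The push replaces $g$ by $\phi_*g$. The mask then adds a uniform element of the space $M$ of vectors that have even parity on each connected component of the graph of masked edges.

These components are easy to list. Each cell contained in $\Lambda\setminus\partial\Lambda$ is a component. All remaining sites form a single component, the **reservoir**. Indeed, $\partial\Lambda$ is connected, and every other cell meeting $\Lambda$ meets it in a box that touches $\partial\Lambda$.

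Given the initial configuration, we therefore have
$$g(t)=\phi_*^tg(0)+\sum_{s=1}^t\phi_*^{t-s}\xi_s,$$
with independent uniform $\xi_s\in M$. Thus $g(t)$ is uniform on the coset $\phi_*^tg(0)+M_t$, where $M_t=\sum_{s=1}^t\phi_*^{t-s}M$. The three values of $a$ use independent coins.

**Loss of memory.** A site outside the reservoir has its whole cell inside $\Lambda$. Its level therefore obeys $\lambda_k\le L$, that is, $2^k\le\log_2L$. By Lemma 1(2), for any site $u$ and any $t\ge4\log_2L$, there is an $s\in\{1,\dots,t\}$ such that $\phi^s(u)$ lies in the reservoir.

Fix $u_0\in\partial\Lambda$. Then $\delta_{\phi^s(u)}+\delta_{u_0}\in M$. Applying $\phi_*^{t-s}$ gives
$$\delta_{\phi^t(u)}+\delta_{u_0}\in M_t.$$
Summing over the initial defects, we obtain
$$\phi_*^tg(0)+M_t=Q\,\delta_{u_0}+M_t.$$
The state at time $t$ thus depends on the initial configuration only through $Q$.

This proves Eq. (1) at $t_0=\lceil4\log_2L\rceil$ and defines $\rho_\pm$. For later times, write $T_\Lambda^t=T_\Lambda^{t_0}T_\Lambda^{t-t_0}$ and use the conservation of $p_\pm$. In particular, the steady states are exactly the mixtures of $\rho_+$ and $\rho_-$. ∎

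### 3.5. Vanishing of the fidelity correlator

We next prove Theorem 1(b). The sites and edges on which $O$ acts lie in a cube $B$ of side $r'=r+1$. Choose $a$ by Lemma 1(3), and let $D$ be the union of the $a$-cells that meet $B$. These cells have levels with $2^k\le5r'$, and so their sides are at most $2^{5r'}$.

By parts 1 and 2 of Lemma 1, the set $D_s=\phi_a^{-s}(D)$ is a union of cells. It lies within distance $20r'$ of $D$, and it is empty for $s\ge20r'$. Since
$$2^{5r'}+20r'+2\le R(r),$$
all the sets $D_s$ avoid $\partial\Lambda$. Their cells are therefore components of the masked graph, and masking does not change their parities. It follows that
$$\sum_{u\in D_s}g^a_u(t+1)=\sum_{u\in D_{s+1}}g^a_u(t).$$

After $20r'$ steps, the parity of $g^a$ on $D=D_0$ is zero, whatever the initial state. Every steady state thus satisfies $S\rho=\rho$, where
$$S=\prod_{u\in D}G^a_u=\prod_{u\in D}X_u\prod_{e\in\partial D}X_e^a,$$
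and $\partial D$ is the set of edges with exactly one end in $D$.

Because $B\subset D$, no edge of $B$ belongs to $\partial D$. On the qubits of $B$, the operator $S$ therefore acts exactly as $U$ does, and so $SO=-OS$. The support of $S$ lies within distance $R(r)$ of the original cube, so $S$ commutes with $O'$.

The operator $OO'\rho\,(OO')^\dagger$ is then supported on $S=-1$, while $\rho$ is supported on $S=+1$. Their fidelity is zero. Since $S$ acts within $A$, the same argument applies to $\rho_A$. ∎

The two supports are orthogonal, so the Rényi-1 and Rényi-2 correlators vanish as well.

### 3.6. The infinite lattice

Finally, we prove Theorem 1(c). Let $O$ be any operator on a region of diameter at most $\ell$, and set $t=\lceil C\log\ell\rceil$. Choose a cube $\Lambda$ of side $L=\ell+O(t)$ whose interior contains the $t$-step light cone of this region. For sufficiently large $C$, we have $t\ge4\log_2L$.

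In the Heisenberg picture, Eq. (1) gives
$$(T^\dagger)^t(O)=(T_\Lambda^\dagger)^t(O)=c_0+c_1U$$
for some numbers $c_0,c_1$. The left side acts trivially on the boundary matter qubits, so $c_1=0$. The evolved operator is therefore a constant, which we call $\omega(O)$, and it remains that constant at all later times. This defines the unique steady state and proves the convergence claim.

If $O$ and $O'$ have disjoint light cones, their evolution factorizes, so $\omega(OO')=\omega(O)\omega(O')$. The checks $S$ of Sec. 3.5 satisfy $\omega(S)=1$, which gives the last claim. ∎

## 4. DYNAMICAL CONSEQUENCES OF FAST MIXING

We now ask what fast mixing does imply. The results of this section hold in every dimension and do not assume translation invariance. Below, $D(\sigma\|\rho)$ is the relative entropy. We use three standard facts [17–19]:
$$F(\rho,\sigma)\ge1-\tfrac12\|\rho-\sigma\|_1,\qquad F(\rho,\sigma)\ge e^{-D(\sigma\|\rho)/2},$$
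and the subadditivity of $F$ in each positive argument. The last follows from $\operatorname{tr}\sqrt{A+B}\le\operatorname{tr}\sqrt A+\operatorname{tr}\sqrt B$.

### 4.1. Order parameters of logarithmic size

Let $V=Z_iZ_j$ act on two matter qubits. Let $B_i\ni i$ and $B_j\ni j$ be disjoint boxes with $n$ qubits in total. Consider the Pauli strings on $B_i\cup B_j$ whose factor in each box commutes with $U$. Up to phases, they form a group $\mathcal P$ of order $4^{n-1}$. Define
$$\mathcal D(\rho)=\frac1{|\mathcal P|}\sum_{P\in\mathcal P}P\rho P.$$
This channel erases everything in the two boxes except their charges.

**Lemma 2.**

1. *If $\Phi$ is a channel on $B_i$ or $B_j$ whose Kraus operators commute with $U$, then $\mathcal D\Phi=\mathcal D$.*
2. *If $B_i$ and $B_j$ contain the light cones of $i$ and $j$ under a symmetric circuit $\mathcal E$, then $\mathcal D\mathcal E(V\rho V)=\mathcal D(V\mathcal E(\rho)V)$.*
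3. *If $\|\mathcal D(V\rho V)-\mathcal D(\rho)\|_1\le1$, then there are charged Pauli strings $O_i$ on $B_i$ and $O_j$ on $B_j$ with $\langle O_iO_j\rangle_F\ge4^{-n}$.*

*Proof.* The map $\mathcal D$ is the orthogonal projection onto the algebra $\mathcal A$ generated by the two box charges and all operators outside the boxes. Thus $\mathcal D(\rho)$ depends only on expectation values in $\mathcal A$.

(1) The Kraus operators of $\Phi$ commute with $\mathcal A$.

(2) Let $W$ be the dilation of $\mathcal E$. The unitary $WZ_iW^\dagger$ is charged and acts only on $B_i$ and the ancillas. Hence $N_i=WZ_iW^\dagger Z_i$ commutes with $\mathcal A$, and so does the analogous $N_j$. The claim follows from $WV=N_iN_jVW$.

(3) By the three properties of trace distance, subadditivity and unitary invariance,
$$\tfrac12\le F\big(\mathcal D(\rho),\mathcal D(V\rho V)\big)\le\sum_{P\in\mathcal P}\langle PV\rangle_F.$$
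Some term is at least $4^{-n}$, and each $PV$ has the required form. ∎

**Theorem 2.** *Let $T$ be a symmetric circuit of range $v$ on a box, and suppose that a steady state $\rho$ satisfies $\|T^t(\rho_0)-\rho\|_1\le\frac12$. For all $i,j$ farther apart than $2vt$, there are charged Pauli strings within distance $vt$ of $i$ and $j$ such that*
$$\langle O_iO_j\rangle_F\ge4^{-2(m+1)(2vt+1)^d}.$$

*Proof.* Take the boxes of radius $vt$. Since $V\rho_0V=\rho_0$, Lemma 2(2) gives $\mathcal DT^t(\rho_0)=\mathcal D(VT^t(\rho_0)V)$. The triangle inequality now gives the hypothesis of Lemma 2(3). ∎

This is the light-cone argument behind the stability theorem [4], arranged so that a constant mixing error is tolerated. It shows that rapid mixing always leaves a nonzero correlator for operators of size $O(\log L)$. Theorem 1(b) shows that this size is optimal: at bulk separations of order $L$, operators of side below $\frac16\log_2L-O(1)$ detect nothing.

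### 4.2. Noisy circuits

The checks of Sec. 3 can be violated without producing any local signal. Such violations are expensive in relative entropy, which suggests using that quantity to measure mixing.

Call a Pauli string **elementary** if it is $X$ on one qubit, $Z$ on one neutral qubit, or $ZZ$ on neighboring matter qubits. A **noisy circuit** is a symmetric circuit that ends by applying each elementary string independently with probability $p\in(0,\frac12]$.

**Theorem 3.** *Let $T$ be a noisy circuit of range $v$ on a box, with a steady state $\rho$ in one charge sector. Suppose that*
$$D(T(\sigma)\|\rho)\le(1-\alpha)D(\sigma\|\rho)$$
*for all states $\sigma$ in that sector, where $\alpha>0$. Put $b=\ln\frac{1-p}p$ and $n=2(m+1)(2v+1)^d$. Then, for all $i,j$ farther apart than $2v$,*
$$\langle Z_iZ_j\rangle_F\ge\exp\big[-n(2b+\ln2)/\alpha\big].$$

*Proof.* The elementary noise channels commute. For any elementary $P$, we can therefore write $\rho=(1-p)\rho'+pP\rho'P$ with $\rho'\ge0$. It follows that
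$$e^{-b}\rho\le P\rho P\le e^b\rho.$$
The elementary strings act irreducibly on the sector, so $\rho$ has full rank there. Set $h=-\ln\rho$ on the sector. Operator monotonicity of the logarithm gives $\|PhP-h\|\le b$.

Take $B_i,B_j$ of radius $v$. They contain at most $n$ qubits. Using a spanning tree of each box, every element of $\mathcal P$ is a product of at most $2n$ elementary strings. Hence $\|h-\mathcal D(h)\|\le2nb$.

Let $\sigma=V\rho V$. Stationarity and Lemma 2(2) give $\mathcal DT(\sigma)=\mathcal D(\sigma)$. This has two consequences. First,
$$\operatorname{tr}\big[(\sigma-T(\sigma))h\big]=\operatorname{tr}\big[(\sigma-T(\sigma))(h-\mathcal D(h))\big]\le4nb.$$
Second, the von Neumann entropy satisfies
$$S(T(\sigma))\le S(\mathcal DT(\sigma))=S(\mathcal D(\sigma))\le S(\sigma)+n\ln4.$$
Since $D(\sigma\|\rho)=\operatorname{tr}\sigma h-S(\sigma)$, we conclude that
$$\alpha D(\sigma\|\rho)\le D(\sigma\|\rho)-D(T(\sigma)\|\rho)\le4nb+n\ln4.$$
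The bound $F\ge e^{-D/2}$ completes the proof. ∎

This parallels the bound for Gibbs states in Ref. [9], but it needs neither a local Hamiltonian nor detailed balance.

### 4.3. Frustration-free Lindbladians

Consider Lindbladian terms $\mathcal L_Y$ indexed by sets $Y\subset\mathbb Z^d$ of diameter at most $r_0$, with $\|\mathcal L_Y\|_\diamond\le J$. Assume that their Hamiltonians and jump operators commute with $U$. Put
$$\mathcal L_B=\sum_{Y\subset B}\mathcal L_Y,\qquad \mathcal E_B=\lim_{t\to\infty}e^{t\mathcal L_B}.$$
Let $\tau(\ell)$ be the least time after which $\|e^{t\mathcal L_B}-\mathcal E_B\|_\diamond\le\frac18$ for every box $B$ with sides at most $\ell$. We set $\tau(\ell)=\infty$ if one of these limits fails to exist.

A steady state $\rho$ on $\Lambda$ is **frustration-free** if $\mathcal L_Y\rho=0$ for all $Y\subset\Lambda$. For such states, even mixing that is only slightly faster than ballistic forces long-range order.

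**Theorem 4.** *There is an $\varepsilon>0$, depending only on $d,r_0,J$, with the following property. Suppose that $\tau(\ell)\le\varepsilon\ell$ for all $\ell\ge\ell_0$. Let $\rho$ be a frustration-free steady state on a box $\Lambda$, and suppose that it is the only steady state in its charge sector. Then there are $r$ and $c>0$, independent of $\Lambda$, such that any $i,j$ farther apart than $2r+r_0$ admit charged Pauli strings within distance $r$ of them with $\langle O_iO_j\rangle_F\ge c$.*

*Proof.* Put
$$\sigma=V\rho V,\qquad \sigma_t=e^{t\mathcal L_\Lambda}\sigma,\qquad f(t)=\|\mathcal L_\Lambda\sigma_t\|_1.$$
We will show that the speed $f$ is integrable, uniformly in $\Lambda,i,j$. Constants $C$ below do not depend on these three.

*Localization.* This step follows Brandão et al. [14]. For $B'\subset\Lambda$ and $Y\subset\Lambda$, let
$$c_Y(s)=\|\mathcal L_Ye^{s\mathcal L_{B'}}\sigma\|_1\le J.$$
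By frustration-freeness, $c_Y(0)=0$ unless $Y$ contains $i$ or $j$. The terms disjoint from $Y$ commute with $\mathcal L_Y$ and generate a contraction. Duhamel's formula therefore gives
$$c_Y(s)\le c_Y(0)+J\sum_{Y'\cap Y\ne\emptyset}\int_0^sc_{Y'}(s')\,ds'.$$
Let $\Delta$ bound the number of terms meeting a given term. Iterating $k=\lceil\operatorname{dist}(Y,\{i,j\})/r_0\rceil$ times yields
$$c_Y(s)\le J\,\frac{(J\Delta s)^k}{k!},$$
which is at most $Je^{-k}$ when $k\ge e^2J\Delta s$.

Choose $v=r_0(2e^2J\Delta+4)$, and let $B_i,B_j$ be the parts of $\Lambda$ within distance $vt$ of $i,j$. For $t\ge1$, $s\le2t$ and $B_i\cup B_j\subset B\subset\Lambda$, summing over the terms not contained in $B$ gives
$$\|(\mathcal L_\Lambda-\mathcal L_B)e^{s\mathcal L_{B'}}\sigma\|_1\le Ce^{-2t}.$$
Use this bound with $B'=B$ in Duhamel's formula, and then with $B'=\Lambda$. If $B$ has $O(t^d)$ sites, the result is
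$$\|\sigma_s-e^{s\mathcal L_B}\sigma\|_1+\|\mathcal L_\Lambda\sigma_s-\mathcal L_Be^{s\mathcal L_B}\sigma\|_1\le Ce^{-t}.\tag{3}$$

*Decay of the speed.* If $B_i$ and $B_j$ are farther apart than $r_0$, take $B=B_i\cup B_j$. Then $\mathcal L_B=\mathcal L_{B_i}+\mathcal L_{B_j}$. Otherwise, take $B$ to be the smallest box containing both.

For $t$ larger than a constant $t_0$, each box involved has sides at most $5vt$, and $5vt\ge\ell_0$. With $\varepsilon=1/(5v)$, both cases give
$$\|e^{t\mathcal L_B}-\mathcal E_B\|_\diamond\le\tfrac14.$$
Since $\mathcal E_B\mathcal L_B=0$, we have
$$\|\mathcal L_Be^{2t\mathcal L_B}\sigma\|_1=\|(e^{t\mathcal L_B}-\mathcal E_B)\mathcal L_Be^{t\mathcal L_B}\sigma\|_1\le\tfrac14\|\mathcal L_Be^{t\mathcal L_B}\sigma\|_1.$$
Applying Eq. (3) at $s=t$ and $s=2t$ gives
$$f(2t)\le\tfrac14f(t)+Ce^{-t}.$$
The function $f$ is nonincreasing, and $f(0)\le C$. The sequence $4^kf(2^kt_0)$ is therefore bounded, so $f(t)\le C/t^2$.

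*Conclusion.* By uniqueness in the sector, $\sigma_t\to\rho$. Integrating the speed gives $\|\sigma_t-\rho\|_1\le C/t$. By Eq. (3), we can fix a constant $t$ for which $\|e^{t\mathcal L_B}\sigma-\rho\|_1\le1$.

Set $r=vt$. For $i,j$ farther apart than $2r+r_0$, we have $B=B_i\cup B_j$, and Lemma 2(1) gives $\mathcal De^{t\mathcal L_B}=\mathcal D$. Hence $\|\mathcal D(\sigma)-\mathcal D(\rho)\|_1\le1$, and Lemma 2(3) applies. ∎

The linear scale is the right one. On an open chain, consider the rule of Ref. [9] that measures two neighboring charges and moves the right one to the left. It sweeps the chain clean in time $O(\ell)$, and its even steady state is the frustration-free paramagnet.

## 5. DISCUSSIONS

Locality, strong symmetry and rapid mixing do not by themselves force SW-SSB. They force the charge to be uncertain only on a logarithmic scale, and Theorem 1 shows that it can be rigid on every fixed scale. Several restricted forms of the conjecture remain open.

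1. *Translation invariance.* Every finite pattern of gates in our circuit recurs periodically, but the circuit has no overall period. We do not know whether a translation-invariant counterexample exists.

2. *Continuous time.* Our construction pushes all the defects of a long cell in the same time step. Theorem 4 settles the frustration-free case with a unique steady state in the sector. General time-independent Lindbladians are not covered.

3. *Low dimensions.* The construction uses two directions to route defects and a third to hide them. We have no counterexample for $d\le2$.

4. *Noise.* The checks are fine-tuned, and we make no claim that they define a stable phase. It would be interesting to know whether Theorem 3 still holds when entropy contraction is replaced by rapid mixing in trace norm.

## LITERATURE CITED

1. Wang C. 2026. arXiv:2606.02555
2. Buča B, Prosen T. 2012. *New J. Phys.* 14:073007
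3. Lee JY, Jian CM, Xu C. 2023. *PRX Quantum* 4:030317
4. Lessa LA, Ma R, Zhang JH, Bi Z, Cheng M, Wang C. 2025. *PRX Quantum* 6:010344
5. Sala P, Gopalakrishnan S, Oshikawa M, You Y. 2024. *Phys. Rev. B* 110:155150
6. Ziereis N, Moudgalya S, Knap M. 2025. arXiv:2509.09669
7. Lu TC, Liu YJ, Gopalakrishnan S, You Y. 2025. arXiv:2511.19597
8. Shah J, Fechisin C, Wang YX, Iosue JT, Watson JD, et al. 2025. *Quantum* 9:1912
9. Zhang C. 2026. arXiv:2605.29113
10. Ma R, Turzillo A. 2025. *PRX Quantum* 6:010348
11. Divi F, Lessa LA, Wang C. 2026. arXiv:2605.28967
12. Liu R, Yi J, Else DV. 2026. arXiv:2605.28925
13. Cubitt TS, Lucia A, Michalakis S, Pérez-García D. 2015. *Commun. Math. Phys.* 337:1275
14. Brandão FGSL, Cubitt TS, Lucia A, Michalakis S, Pérez-García D. 2015. *J. Math. Phys.* 56:102202
15. Ghosh S, Peres Y. 2017. *Duke Math. J.* 166:1789
16. Chen YH. 2026. arXiv:2609.02141
17. Fuchs CA, van de Graaf J. 1999. *IEEE Trans. Inf. Theory* 45:1216
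18. Müller-Lennert M, Dupuis F, Szehr O, Fehr S, Tomamichel M. 2013. *J. Math. Phys.* 54:122203
19. Bhatia R. 1997. *Matrix Analysis*. New York: Springer
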